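\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Riesz bases of spherical harmonics on caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a cap in $\Sp^d$ admits a Riesz basis of standard spherical
harmonics if and only if it is no larger than a hemisphere. The basis is
explicit, and its bounds depend neither on the radius nor on the dimension.
\end{abstract}
\maketitle

\section{introduction}

An orthonormal basis which is restricted to a part of the underlying space
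remains complete, but becomes redundant. One would like to discard some of its
elements and be left with a Riesz basis, so that expansions on the smaller set
are again unique and stable. For the trigonometric system on the circle this
can be done on every arc \cite{S95}, and on every finite union of arcs
\cite{KN15}, though not on every measurable set \cite{KNO23}. In higher
dimensions the first set to try is a ball. This old problem was recently
decided, independently, by Wan \cite{W26} and by Ortega-Cerd\`a \cite{OC26}.

\begin{thm*}[\cite{OC26,W26}]
A ball in $\R^d$, $d\ge2$, has no Riesz basis of exponentials, and neither
does a triangle in the plane.
\end{thm*}

In particular, no part of the standard eigenbasis of a flat torus is a Riesz
basis for a small ball. Here we solve the same problem on the sphere, where
the eigenfunctions are the spherical harmonics and the balls are caps.
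Expansions on a cap are in constant use in geophysics, and the redundancy of
the spherical harmonics is usually avoided by passing to other functions:
Legendre functions of non-integer degree \cite{H85}, Slepian functions
\cite{SDW06}, or polynomials orthogonal on the cap \cite{SO20}. As far as we
know, the only cap for which a basis has been extracted from the harmonics
themselves is the hemisphere, where one takes those which are odd across the
equator.

Let $d\ge2$ and write the points of $\Sp^d$ as
$(\omega\sin\theta,\cos\theta)$, with $\omega\in\Sp^{d-1}$ and
$0\le\theta\le\pi$. Fix an orthonormal basis $\cZ$ of $L^2(\Sp^{d-1})$ made of
spherical harmonics. The \emph{standard spherical harmonics} are
\[
Y_{l,Z}=c_{l,m}\,(\sin\theta)^m\,C^{(m+\frac{d-1}2)}_{l-m}(\cos\theta)\,Z(\omega),
\qquad Z\in\cZ,\quad l\ge m=\deg Z,
\]
where $C^{(\alpha)}_i$ are the Gegenbauer polynomials and the $c_{l,m}$ make
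the system orthonormal. For $d=2$ these are the familiar $Y_l^m$. We say that
$\Omega\subset\Sp^d$ \emph{admits a Riesz basis of spherical harmonics} if
some of the $Y_{l,Z}$, restricted to $\Omega$ and normalized in $L^2(\Omega)$,
form a Riesz basis of $L^2(\Omega)$.

\begin{theorem}\label{thm:cap}
Let $0<a<\pi$. The cap $\{\theta<a\}\subset\Sp^d$ admits a Riesz basis of
spherical harmonics if and only if $a\le\pi/2$. Moreover, in this case the
Riesz bounds may be taken to be absolute constants.
\end{theorem}

The basis is easy to describe. Let $a<\pi/2$ and fix $Z$. The Dirichlet
eigenfunctions of the cap with angular part $Z$ have eigenvalues
$\ell_n(\ell_n+d-1)$, where $0<\ell_1<\ell_2<\dotsb$ are the non-integer
degrees used in \cite{H85}. Define integers $l_n$ by
\begin{equation}\label{eq:round}
l_1+\dots+l_n=\Big\lfloor \ell_1+\dots+\ell_n+\frac12\Big\rfloor ,
\end{equation}
and keep the harmonics $Y_{l_n,Z}$.

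The negative half of theorem \ref{thm:cap} is a case of the following result.
It also applies to the sphere with both polar caps removed, the ``polar gap''
of satellite geodesy \cite{SD06}.

\begin{theorem}\label{thm:no}
Let $\Omega\subset\Sp^d$ be a measurable set which contains a neighborhood of
the equator $\{\theta=\pi/2\}$, and whose complement has positive measure.
Then $\Omega$ does not admit a Riesz basis of spherical harmonics.
\end{theorem}

The positive half extends to sectors. Write $\omega=e^{i\varphi}$ when $d=2$,
and let $\cZ$ be the trigonometric system.

\begin{corollary}\label{cor:sector}
Let $0<a\le\pi/2$ and let $J$ be a finite union of arcs. Then
$\{\theta<a,\ \varphi\in J\}\subset\Sp^2$ admits a Riesz basis of spherical
harmonics. In particular, so does a spherical triangle with one vertex at the
pole and the other two on the equator.
\end{corollary}

Rounding frequencies so that the errors cancel on average is a known way to
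obtain Riesz bases of exponentials. It goes back to Avdonin's theorem
\cite{A74}, and was used to select bases in \cite{S95}. The difficulty on the
sphere is that there is one problem for each $Z$, and all of them must be
solved with the same bounds. When $m$ is large the radial functions are far
from trigonometric: those of the lowest degrees oscillate only in a thin
layer at the rim of the cap, and the $\ell_n$ are not close to an arithmetic
progression. We therefore avoid asymptotics altogether. The matrix which
expresses our harmonics in the Dirichlet basis is a Cauchy matrix with
weights, and we invert it using the following lemma.

\begin{lemma}\label{lem:main}
Let $\mu\ge0$, and let $I_1,I_2,\dotsc\subset[\mu+1,\infty)$ be closed
intervals of length at most $1$ with $\min I_{n+1}\ge\max I_n+1$. Assume that
$\nu_n,\lambda_n\in I_n$ and $\beta_n>0$ satisfy, for some $\gamma>0$ and
every $n$,
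\begin{equation}\label{eq:hyp}
\Big|\sum_{k=1}^n(\lambda_k-\nu_k)\Big|\le\frac12,\qquad
\frac\gamma3\le\frac{\beta_n}{\nu_n^{3/4}(\nu_n-\mu)^{1/4}}\le3\gamma .
\end{equation}
Define
\[
M_{nn}=1,\qquad
M_{nj}=\frac{\beta_j}{\beta_n}\cdot\frac{\lambda_n^2-\nu_n^2}{\lambda_n^2-\nu_j^2}
\quad(j\ne n).
\]
Then $M$ is bounded and invertible on $\ell^2$, and $\|M\|$ and $\|M^{-1}\|$
are bounded by an absolute constant.
\end{lemma}

Note that nothing is assumed about the density of the $\nu_n$, and that the
gaps between them may be arbitrarily long. In the application $\nu_n$ and
$\lambda_n$ are $\ell_n$ and $l_n$ shifted by $(d-1)/2$, and $\beta_n$ is the
derivative of the $n$th Dirichlet eigenfunction at the rim. The lemma is
proved in \S\ref{sec:main}, and its hypotheses are verified in
\S\ref{sec:dir}. Earlier stability theorems, and some questions which remain
open, are discussed in \S\ref{sec:rem}.

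\section{preliminaries}

\subsection{Riesz bases and matrices}
A system $\{f_n\}$ in a Hilbert space is a \emph{Riesz sequence} if
\[
c\sum|a_n|^2\le\Big\|\sum a_nf_n\Big\|^2\le C\sum|a_n|^2
\]
for some $c,C>0$ and all finite sums, and a \emph{frame} if
$c\|f\|^2\le\sum|\langle f,f_n\rangle|^2\le C\|f\|^2$ for all $f$. A system
which is both is a \emph{Riesz basis}. Equivalently, $f_n=\sum_jM_{nj}e_j$
with $\{e_j\}$ an orthonormal basis and $M$ bounded and invertible on
$\ell^2$. The bounds of the basis, before and after its elements are
normalized, are then controlled by $\|M\|$ and $\|M^{-1}\|$.

We use two known facts. The first is \cite[Proposition 2.1]{MM09}.

\begin{lemma}\label{lem:compl}
Let $\{e_i\}_{i\in I}$ be an orthonormal basis of $H$, let $P$ be an
orthogonal projection and let $\Sigma\subset I$. Then $\{Pe_i\}_{i\in\Sigma}$
is a frame in $PH$ if and only if $\{(1-P)e_i\}_{i\notin\Sigma}$ is a Riesz
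sequence.
\end{lemma}

Applied to both $P$ and $1-P$, it shows that $\{Pe_i\}_{i\in\Sigma}$ is a
Riesz basis of $PH$ exactly when $\{(1-P)e_i\}_{i\notin\Sigma}$ is a Riesz
basis of $(1-P)H$. The second fact is the Hilbert inequality of Montgomery and
Vaughan \cite{MV74}.

\begin{lemma}\label{lem:MV}
If $\nu_n\in\R$ and $|\nu_n-\nu_j|\ge1$ for $n\ne j$, then the matrix with
zero diagonal and entries $1/(\nu_n-\nu_j)$ has norm at most $\pi$.
\end{lemma}

\subsection{Separation of variables}\label{sec:sep}
For background see \cite[Chapter 1]{DX13}. The map
\begin{equation}\label{eq:unit}
(u_Z)_{Z\in\cZ}\longmapsto\sum_Z(\sin\theta)^{-(d-1)/2}u_Z(\theta)Z(\omega)
\end{equation}
is unitary from $\bigoplus_ZL^2(0,a)$ onto $L^2(\{\theta<a\})$. Fix $Z$ of
degree $m$ and put $\mu=m+(d-2)/2\ge0$. On the summand belonging to $Z$, the
equation $-\Delta f=\ell(\ell+d-1)f$ becomes
\begin{equation}\label{eq:ode}
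-u''+Vu=\lambda^2u,\qquad V=\frac{\mu^2-1/4}{\sin^2\theta},\qquad
\lambda=\ell+\frac{d-1}2 .
\end{equation}
The function $f$ is smooth at the pole when $u$ is $\theta^{\mu+1/2}$ times an
even analytic function. We call such a solution \emph{regular}. For each
$\lambda$ it is unique up to a constant factor.

The harmonic $Y_{m+i,Z}$ corresponds to the regular solution
\[
y_i=\text{const}\cdot(\sin\theta)^{\mu+1/2}\,C_i^{(\mu+1/2)}(\cos\theta),
\qquad \lambda=\mu+\tfrac12+i .
\]
The $y_i$, $i\ge0$, form an orthonormal basis of $L^2(0,\pi)$, and
$y_i(\pi-\theta)=(-1)^iy_i(\theta)$. Hence the $y_i$ with $i$ of either fixed
parity form an orthogonal basis of $L^2(0,\pi/2)$. The functions $y_0$ and
$y_1$ may be taken positive on $(0,\pi/2)$.

The next identity is obtained by the multiplier method of Rellich
\cite{R40}.

\begin{lemma}\label{lem:mom}
Let $u$ be a real regular solution of \eqref{eq:ode} with
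$\int_0^bu^2=1$, and put $m_j=\int_0^bu^2\cos^j\theta\,d\theta$. Assume that
either $b<\pi$ and $u(b)=0$, or $b=\pi$ and $u=y_i$. Then for every $k\ge0$
the expression
\begin{multline*}
(k+1)\Big(2\lambda^2-\frac{(k+1)^2}2\Big)m_{k+1}\\
-k\Big(2\lambda^2-2\mu^2-k^2-\frac12\Big)m_{k-1}
-\frac{k(k-1)(k-2)}2\,m_{k-3}
\end{multline*}
equals $u'(b)^2\sin b\cos^kb$ in the first case, and $0$ in the second. Terms
with a negative index are absent.
\end{lemma}

\begin{proof}
Let $g=\sin\theta\cos^k\theta$ and
\[
H=g\big(u'^2+(\lambda^2-V)u^2\big)-g'uu'+\tfrac12g''u^2 .
\]
By \eqref{eq:ode}, $H'=\big(2\lambda^2g'-2g'V-gV'+\frac12g'''\big)u^2$. With
$c=\cos\theta$ we have
\begin{align*}
g'&=(k+1)c^{k+1}-kc^{k-1},\\
2g'V+gV'&=-2k\big(\mu^2-\tfrac14\big)c^{k-1},\\
g'''&=-(k+1)^3c^{k+1}+2k(k^2+1)c^{k-1}-k(k-1)(k-2)c^{k-3},
\end{align*}
so the expression in the lemma is $\int_0^bH'$. At the origin the coefficient
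of $\theta^{2\mu}$ in $H$ is a multiple of
$(\mu+\frac12)^2-(\mu^2-\frac14)-(\mu+\frac12)=0$, and so
$H=O(\theta^{2\mu+2})$. In the first case $H(b)=g(b)u'(b)^2$. In the second,
$H$ tends to zero at $\pi$ as well, by symmetry.
\end{proof}

\section{Proof of the main lemma}\label{sec:main}

In this section $C$ denotes absolute constants. Put $t_n=\nu_n-\mu$, so that
$t_1\ge1$ and $t_{n+1}-t_n\ge1$. If $a_n\in I_n$, $b_j\in I_j$ and $n\ne j$,
then
\begin{equation}\label{eq:sep}
|a_n-b_j|\ge|n-j|,\qquad |a_n-b_j|\ge\tfrac13|t_n-t_j| .
\end{equation}
The second inequality holds because $|t_n-t_j|\le|a_n-b_j|+2$.

For any two sequences $a_n,b_n\in I_n$ define a matrix $T=T(a,b)$ by
\[
T_{nn}=1,\qquad
T_{nj}=\frac{\beta_j}{\beta_n}\cdot\frac{a_n^2-b_n^2}{a_n^2-b_j^2}\quad(j\ne n).
\]
Thus $M=T(\lambda,\nu)$. We show first that all these matrices are bounded,
and then that the finite sections of $M$ are inverted by those of
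$T(\nu,\lambda)$, up to bounded diagonal factors.

\subsection*{Boundedness}
Let $w_n=(t_n/\nu_n)^{1/4}$. By \eqref{eq:hyp} we may write
$\beta_n=\gamma q_n\nu_nw_n$ with $\frac13\le q_n\le3$. For $j\ne n$,
\[
T_{nj}=\frac{a_n^2-b_n^2}{2q_n\nu_n}\cdot D_{nj}\cdot\frac{q_j\nu_j}{b_j},
\qquad
D_{nj}=\frac{w_j}{w_n}\Big(\frac1{a_n-b_j}-\frac1{a_n+b_j}\Big).
\]
The two outer factors are at most $6$ in absolute value, so it is enough to
bound the matrix $D$, taken with zero diagonal.

The function $t/(t+\mu)$ is non-decreasing and $1/(t+\mu)$ is decreasing.
Hence $w_j/w_n$ lies between $1$ and $r^{1/4}$, where $r=t_j/t_n$. Further,
\[
\frac{r^{1/4}-1}{r-1}=\frac1{(1+r^{1/4})(1+r^{1/2})}\le\frac{1+r^{1/4}}{1+r}.
\]
Denote
\[
G_{nj}=\frac{1+(t_j/t_n)^{1/4}}{t_n+t_j}.
\]
Using \eqref{eq:sep} and $a_n+b_j\ge(t_n+t_j)/2$ we get
\begin{align*}
\Big|D_{nj}-\frac1{\nu_n-\nu_j}\Big|
&\le\Big|\frac1{a_n-b_j}-\frac1{\nu_n-\nu_j}\Big|
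 +\frac{|w_j/w_n-1|}{|a_n-b_j|}+\frac{w_j/w_n}{a_n+b_j}\\
&\le\frac2{(n-j)^2}+5G_{nj}.
\end{align*}
The matrix $1/(\nu_n-\nu_j)$ is bounded by lemma \ref{lem:MV}, and
$1/(n-j)^2$ is a convolution with a summable sequence. As for $G$, the
separation of the $t_j$ gives, for $0<\kappa<1$ and $x>0$,
\[
\sum_j\frac{t_j^{-\kappa}}{x+t_j}\le\int_0^\infty\frac{t^{-\kappa}\,dt}{x+t}
=\frac{\pi}{\sin\pi\kappa}\,x^{-\kappa}.
\]
Taking $\kappa=\frac14,\frac12,\frac34$ we find that
\[
\sum_jG_{nj}t_j^{-1/2}\le Ct_n^{-1/2},\qquad
\sum_nG_{nj}t_n^{-1/2}\le Ct_j^{-1/2},
\]
and Schur's test gives $\|G\|\le C$. We conclude that
\begin{equation}\label{eq:T}
\|T(a,b)\|\le C .
\end{equation}

\subsection*{Invertibility}
Fix $N$, and let the subscript $N$ denote the upper left $N\times N$ section
of a matrix. In this paragraph all indices are at most $N$. Put
\[
\rho_j=\prod_{k\ne j}\frac{\nu_j^2-\lambda_k^2}{\nu_j^2-\nu_k^2},\qquad
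\tau_n=\prod_{k\ne n}\frac{\lambda_n^2-\nu_k^2}{\lambda_n^2-\lambda_k^2}.
\]
We claim that
\begin{equation}\label{eq:inv}
(M_N)^{-1}=\operatorname{diag}(\rho)\;T(\nu,\lambda)_N\;\operatorname{diag}(\tau).
\end{equation}
This is the classical inversion of a Cauchy matrix, and we recall the
argument. The $\beta_n$ enter both sides through the same diagonal
conjugation, so we may take them equal to $1$. By continuity we may assume
that $\lambda_n\ne\nu_n$ for all $n$. Let $P(z)=\prod(z-\lambda_k^2)$ and
$Q(z)=\prod(z-\nu_k^2)$. Given a vector $c$, the function
$R(z)=\sum_jc_j/(z-\nu_j^2)$ satisfies
$(M_Nc)_n=(\lambda_n^2-\nu_n^2)R(\lambda_n^2)$. Since $QR$ is a polynomial of
degree less than $N$, Lagrange's formula gives
\[
R(z)=\frac{P(z)}{Q(z)}\sum_n
\frac{Q(\lambda_n^2)R(\lambda_n^2)}{P'(\lambda_n^2)(z-\lambda_n^2)}
=\frac{P(z)}{Q(z)}\sum_n\frac{\tau_n(M_Nc)_n}{z-\lambda_n^2}.
\]
The residue of $P/Q$ at $\nu_j^2$ is $\rho_j(\nu_j^2-\lambda_j^2)$, and
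comparing residues yields \eqref{eq:inv}.

It remains to bound $\rho_j$ and $\tau_n$, and it is here that the errors
$\delta_k=\lambda_k-\nu_k$ must cancel. We have
\[
\rho_j=\prod_{k\ne j}\Big(1+\frac{\delta_k}{\nu_k-\nu_j}\Big)
\Big(1+\frac{\delta_k}{\nu_k+\nu_j}\Big).
\]
All the factors are positive because the intervals $I_k$ are disjoint.
Therefore
\[
0<\rho_j\le\exp\Big(\sum_{k\ne j}\frac{\delta_k}{\nu_k-\nu_j}
+\sum_{k\ne j}\frac{\delta_k}{\nu_k+\nu_j}\Big).
\]
Split each sum into the ranges $k<j$ and $k>j$. In each of the four resulting
sums the coefficients of $\delta_k$ are monotone, of constant sign, and at
most $1$ in absolute value. By \eqref{eq:hyp}, the sum of the $\delta_k$ over
any range of consecutive indices is at most $1$ in absolute value. Summation
by parts bounds each of the four sums by $1$, so $\rho_j\le e^4$. The same
argument applied to
\[
\tau_n=\prod_{k\ne n}\Big(1-\frac{\delta_k}{\lambda_k-\lambda_n}\Big)
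\Big(1-\frac{\delta_k}{\lambda_k+\lambda_n}\Big)
\]
gives $0<\tau_n\le e^4$.

By \eqref{eq:T} and \eqref{eq:inv}, $\|(M_N)^{-1}\|\le C$ for every $N$. If
$c$ is supported in $\{1,\dotsc,N\}$ then
$\|Mc\|\ge\|M_Nc\|\ge\|c\|/C$, and likewise $\|M^*c\|\ge\|c\|/C$. Thus $M$ and
$M^*$ are both bounded below, and the lemma follows.\qed

\section{The Dirichlet problem on a cap}\label{sec:dir}

Throughout this section $0<a<\pi/2$, and $Z$ and $\mu$ are as in
\S\ref{sec:sep}. The Dirichlet Laplacian of the cap provides an orthonormal
basis $e_1,e_2,\dotsc$ of $L^2(0,a)$, where $e_n$ is a real regular solution
of \eqref{eq:ode} with
\[
\lambda=\nu_n:=\ell_n+\frac{d-1}2,\qquad e_n(a)=0 .
\]
Choose the signs so that $\beta_n:=e_n'(a)>0$. If $u$ is any real regular
solution, with parameter $\lambda$, then integrating $(ue_j'-u'e_j)'$ over
$(0,a)$ gives
\begin{equation}\label{eq:green}
(\lambda^2-\nu_j^2)\int_0^aue_j=u(a)\beta_j .
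\end{equation}

We need to know where the $\nu_n$ lie and how large the $\beta_n$ are. Denote
$\Gamma=\mu+\frac12+\Z=\frac{d-1}2+\Z$.

\begin{lemma}\label{lem:gap}
We have $\nu_1>\mu+\frac32$, and every open interval $(\nu_n,\nu_{n+1})$
contains two consecutive points of $\Gamma$.
\end{lemma}

\begin{proof}
The first eigenfunction has constant sign, which is negative since
$\beta_1>0$. As $y_1>0$ on $(0,a]$, formula \eqref{eq:green} with $u=y_1$ and
$j=1$ gives $\mu+\frac32<\nu_1$.

Now fix a parity, extend $e_n$ and $e_{n+1}$ by zero to $(0,\pi/2)$, and
expand them in the $y_i$ with $i$ of this parity. Since $e_n\perp e_{n+1}$,
Parseval's identity gives
\[
\sum_i\langle y_i,e_n\rangle\langle y_i,e_{n+1}\rangle=0 .
\]
Let $\lambda=\mu+\frac12+i$. If $\lambda$ is $\nu_n$ or $\nu_{n+1}$, then on
$(0,a)$ the function $y_i$ is a multiple of $e_n$ or of $e_{n+1}$, and the
$i$th term vanishes. Otherwise, by \eqref{eq:green}, this term equals
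\[
\frac{y_i(a)^2\beta_n\beta_{n+1}}{(\lambda^2-\nu_n^2)(\lambda^2-\nu_{n+1}^2)} .
\]
The first term of the sum, in which $i$ is $0$ or $1$, is therefore strictly
positive. So some term is negative, and for it $\nu_n<\lambda<\nu_{n+1}$. This
holds for both parities, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:beta}
For every $n$,
\[
\frac16\le\frac{\beta_n^2\sin a}{\nu_n^{3/2}(\nu_n-\mu)^{1/2}}\le9 .
\]
\end{lemma}

\begin{proof}
Omit the index $n$, and put $s=(1-\mu^2/\nu^2)^{1/2}$. By lemma
\ref{lem:gap},
\begin{equation}\label{eq:94}
\nu^2\ge\nu^2s^2=\nu^2-\mu^2>\tfrac94 .
\end{equation}
Apply lemma \ref{lem:mom} with $u=e_n$, $b=a$ and $k=0,1,2$. We get
\begin{align}
\beta^2\sin a&=\big(2\nu^2-\tfrac12\big)m_1,\label{eq:k0}\\
\beta^2\sin a\cos a&=(4\nu^2-4)m_2-\big(2\nu^2s^2-\tfrac32\big),\label{eq:k1}\\
\beta^2\sin a\cos^2a&=\big(6\nu^2-\tfrac{27}2\big)m_3-(4\nu^2s^2-9)m_1 .
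\label{eq:k2}
\end{align}
On $(0,a)$ we have $\cos\theta\ge\cos a>0$. Hence \eqref{eq:k0} gives
\begin{equation}\label{eq:lhs}
0\le\beta^2\sin a\cos^ka\le\big(2\nu^2-\tfrac12\big)m_{k+1}.
\end{equation}

We use these relations to show that $m_1$ is comparable to $s$. By
\eqref{eq:k1} and the two sides of \eqref{eq:lhs},
\[
4\nu^2m_2\ge2\nu^2s^2-\tfrac32,\qquad
\big(2\nu^2-\tfrac72\big)m_2\le2\nu^2s^2 .
\]
Together with \eqref{eq:94} these give
\begin{equation}\label{eq:m2}
\tfrac13s^2\le m_2\le\tfrac92s^2 .
\end{equation}
Similarly, \eqref{eq:k2} and \eqref{eq:lhs} give
$(4\nu^2-13)m_3\le4\nu^2s^2m_1$. If $\nu^2\ge\frac{13}2$ it follows that
$m_3\le2s^2m_1$. If not, then $s^2>\frac13$ by \eqref{eq:94}, while
$m_3\le m_1$. In both cases
\begin{equation}\label{eq:m3}
m_3\le3s^2m_1 .
\end{equation}
The Cauchy--Schwarz inequality gives $m_1^2\le m_2$ and $m_2^2\le m_1m_3$. By
\eqref{eq:m2} and \eqref{eq:m3} we obtain
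\[
s/6\le m_1\le3s .
\]
Finally, $s^2$ lies between $(\nu-\mu)/\nu$ and $2(\nu-\mu)/\nu$, and
$2\nu^2-\frac12$ lies between $\nu^2$ and $2\nu^2$. The lemma now follows from
\eqref{eq:k0}, since $6\sqrt2<9$.
\end{proof}

\section{Proof of theorem \ref{thm:cap}}

The case $a>\pi/2$ is contained in theorem \ref{thm:no}, which is proved in
the next section. For $a=\pi/2$ the harmonics with $l-m$ odd form an
orthogonal basis. So let $a<\pi/2$.

Fix $Z$, let $l_n$ be given by \eqref{eq:round}, and put
$\lambda_n=l_n+\frac{d-1}2\in\Gamma$. The partial sums of
$\lambda_n-\nu_n=l_n-\ell_n$ lie in $(-\frac12,\frac12]$, and therefore
$|\lambda_n-\nu_n|<1$. Let $I_n$ be the smallest closed interval with
endpoints in $\Gamma$ which contains $\nu_n$. It is a single point if
$\nu_n\in\Gamma$, and in all cases it contains $\lambda_n$. By lemma
\ref{lem:gap},
\[
\min I_1\ge\mu+\tfrac32,\qquad\min I_{n+1}\ge\max I_n+1 .
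\]
In particular $m<l_1<l_2<\dotsb$, so the $Y_{l_n,Z}$ are well defined and
distinct. By lemma \ref{lem:beta}, the condition on $\beta_n$ in
\eqref{eq:hyp} holds with $\gamma=(\sin a)^{-1/2}$. Lemma \ref{lem:main} thus
applies, and the functions
\[
\psi_n=\sum_jM_{nj}e_j
\]
form a Riesz basis of $L^2(0,a)$ with absolute bounds.

We claim that on $(0,a)$ the function $\psi_n$ is a multiple of
$u=y_{l_n-m}$, the regular solution with parameter $\lambda_n$. If
$\lambda_n=\nu_n$ then $\psi_n=e_n$ and this is clear. Otherwise $\lambda_n$
differs from all the $\nu_j$, and \eqref{eq:green} gives, for every $j$,
\[
\langle u,e_j\rangle=\frac{u(a)\beta_j}{\lambda_n^2-\nu_j^2}
=\frac{u(a)\beta_n}{\lambda_n^2-\nu_n^2}\,M_{nj}.
\]
Since $u\not\equiv0$ on $(0,a)$, the claim follows.

Hence the normalized restrictions of the $y_{l_n-m}$ form a Riesz basis of
$L^2(0,a)$, with bounds independent of $Z$, $a$ and $d$. By \eqref{eq:unit},
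the union of these bases over all $Z\in\cZ$ is a Riesz basis for the cap, with
the same bounds.\qed

\begin{proof}[Proof of corollary \ref{cor:sector}]
Every finite union of arcs has a Riesz basis of exponentials with integer
frequencies \cite[Theorem 1]{KN15}. Let $\{e^{ik\varphi}\}_{k\in\Xi}$ be such
a basis for $J$. Applying its defining inequalities for each fixed $\theta$,
we see that
\[
(u_k)_{k\in\Xi}\longmapsto\sum_{k\in\Xi}(\sin\theta)^{-1/2}u_k(\theta)e^{ik\varphi}
\]
is an isomorphism from $\bigoplus_{k\in\Xi}L^2(0,a)$ onto $L^2$ of the sector.
In the $k$th summand take the basis constructed above for $m=|k|$. The bounds
do not depend on $k$, so the union is a Riesz basis of the direct sum. Its
image consists of multiples of restricted spherical harmonics.
\end{proof}

\section{Proof of theorem \ref{thm:no}}

To a standard harmonic $Y=Y_{l,Z}$ we attach the numbers
\[
\lambda(Y)=l+\frac{d-1}2,\qquad\mu(Y)=m+\frac{d-2}2,\qquad
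s(Y)=\Big(1-\frac{\mu(Y)^2}{\lambda(Y)^2}\Big)^{1/2}.
\]
The last of these is, roughly, the height above the equator which $Y$ reaches.
The following well-known fact makes this precise.

\begin{lemma}\label{lem:arcsine}
Let $Y_1,Y_2,\dotsc$ be distinct standard harmonics with $s(Y_j)\to\sigma$.
Then the distribution of $\cos\theta$ with respect to the density $|Y_j|^2$
converges weakly to that of $\sigma\cos t$, where $t$ is uniform on $[0,\pi]$.
\end{lemma}

\begin{proof}
We have $\lambda(Y_j)\to\infty$. Dividing the second case of lemma
\ref{lem:mom} by $2\lambda^2$ shows that the moments satisfy
$(k+1)m_{k+1}-k\sigma^2m_{k-1}\to0$ for every $k\ge0$. Since $m_0=1$, they
converge to the moments of $\sigma\cos t$.
\end{proof}

Let $E=\Sp^d\setminus\Omega$, and let $h$ be the essential infimum of
$|\cos\theta|$ on $E$. Our assumptions give $0<h<1$. Suppose that the
harmonics in some set $\Sigma$ give a Riesz basis for $\Omega$.

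\subsection*{Step 1}
We pass to the complement. Up to a null set, $\Omega$ contains
$\{|\cos\theta|<h\}$. For every $\sigma\in[0,1]$ the probability that
$|\sigma\cos t|<h$ is at least $\frac2\pi\arcsin h$. So by lemma
\ref{lem:arcsine} the norms $\|Y\|_{L^2(\Omega)}$ are bounded away from zero,
and the harmonics in $\Sigma$ form a Riesz basis of $L^2(\Omega)$ even without
normalization. By lemma \ref{lem:compl}, the set $\Sigma'$ of the remaining
harmonics is a Riesz basis of $L^2(E)$, again without normalization. In
particular, for some $c>0$,
\begin{align}
\|Y\|_{L^2(E)}^2&\ge c &&\text{for all }Y\in\Sigma',\label{eq:norm}\\
\sum_{Y\in\Sigma'}|\langle f,Y\rangle|^2&\ge c\|f\|^2
&&\text{for all }f\in L^2(E).\label{eq:frame}
\end{align}

Choose $h'>h$ with $\frac2\pi\arccos(h/h')<c$. For $\sigma\le h'$ the
probability that $|\sigma\cos t|\ge h$ is less than $c$. Lemma
\ref{lem:arcsine} and \eqref{eq:norm} then show that
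\begin{equation}\label{eq:finite}
s(Y)>h'\quad\text{for all but finitely many }Y\in\Sigma'.
\end{equation}

\subsection*{Step 2}
We contradict \eqref{eq:frame} with a wave which travels along the lowest part
of $E$. Write the first two Euclidean coordinates as
$x_1+ix_2=\rho e^{i\varphi}$. Choose a point, with coordinates $\theta_0$ and
$\rho_0$, such that $|\cos\theta_0|<h'$, $\rho_0>0$, and each of its
neighborhoods meets $E$ in positive measure. Let $\varepsilon>0$. Take a small
open ball $B$ around this point, on which $\rho$ is bounded below and
\[
|\rho^{-2}-\rho_0^{-2}|<\varepsilon/2,\qquad
|\rho^{-2}\sin^2\theta-\rho_0^{-2}\sin^2\theta_0|<\varepsilon/2 .
\]
Let $f\in L^2(E\cap B)$ and $g\in C_c^\infty(B)$ have norm $1$, with
$\|f-g\|<\varepsilon$, and put $g_k=e^{ik\varphi}g$.

Each standard harmonic is an eigenfunction of the two operators
\[
L_1=-\Delta+\frac{(d-1)^2}4,\qquad L_2=-\Delta_\omega+\frac{(d-2)^2}4,
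\]
with eigenvalues $\lambda(Y)^2$ and $\mu(Y)^2$. Here $\Delta_\omega$ is the
Laplacian of $\Sp^{d-1}$. Since $|\nabla\varphi|^2=\rho^{-2}$ and
$|\nabla_\omega\varphi|^2=\rho^{-2}\sin^2\theta$, for large $k$ we have
\[
\|(k^{-2}L_1-\rho_0^{-2})g_k\|\le\varepsilon,\qquad
\|(k^{-2}L_2-\rho_0^{-2}\sin^2\theta_0)g_k\|\le\varepsilon .
\]
By Chebyshev's inequality, all but $2\varepsilon$ of the sum
$\sum_Y|\langle g_k,Y\rangle|^2$ comes from harmonics with
\[
\Big|\frac{\lambda(Y)^2}{k^2}-\frac1{\rho_0^2}\Big|\le\sqrt\varepsilon,\qquad
\Big|\frac{\mu(Y)^2}{k^2}-\frac{\sin^2\theta_0}{\rho_0^2}\Big|\le\sqrt\varepsilon .
\]
These harmonics satisfy $s(Y)^2=\cos^2\theta_0+O(\sqrt\varepsilon)$, so
$s(Y)<h'$ if $\varepsilon$ is small. Their degrees tend to infinity with $k$.
By \eqref{eq:finite}, for large $k$ none of them belongs to $\Sigma'$. Hence
\[
\Big(\sum_{Y\in\Sigma'}|\langle e^{ik\varphi}f,Y\rangle|^2\Big)^{1/2}
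\le\sqrt{2\varepsilon}+\varepsilon ,
\]
which contradicts \eqref{eq:frame} once $\varepsilon$ is small enough.\qed

\section{Remarks on the proof}\label{sec:rem}

The normalization in theorem \ref{thm:cap} cannot be omitted when $a<\pi/2$.
Indeed, the argument which starts from \eqref{eq:norm} and \eqref{eq:frame}
applies to any set $E$ of positive measure at a positive distance from the
equator. It shows that such a set has no Riesz basis of unnormalized standard
harmonics. The reason is that a wave running along the rim is seen mainly by
harmonics which barely enter the cap. For a small cap these harmonics can be
rescaled. For a large cap every harmonic already has at least half of its mass
inside, and rescaling changes nothing.

For a fixed $Z$, the regular solutions on $(0,a)$ are the reproducing kernels
of a de Branges space, and stability of bases of such kernels has been studied
in much generality, see for example \cite{B05,MNO12}. We needed bounds which
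are uniform over a family of spaces, under perturbations which are not small.
They come from lemma \ref{lem:beta}. It is related to the two-sided bounds of
Hassell and Tao \cite{HT02} for normal derivatives of Dirichlet
eigenfunctions. Their lower bound fails on the hemisphere, and the factor
$(\nu_n-\mu)^{1/2}$ in the lemma measures the failure. The exponent $1/2$ is
small enough for Schur's test in \S\ref{sec:main}, and this is why the bounds
do not deteriorate as $a\to\pi/2$.

Our results concern the standard harmonics, with the pole at the center of the
cap. We do not know whether a cap larger than a hemisphere has a Riesz basis
of other spherical harmonics, in which different $Z$ are mixed. Nor do we know
whether every convex domain in the sphere has such a basis.

\begin{thebibliography}{SDW06}

\bibitem[A74]{A74} S. A. Avdonin, \emph{On the question of Riesz bases of
exponential functions in $L^2$}. Vestnik Leningrad. Univ. 13 (1974), 5--12.

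\bibitem[B05]{B05} A. Baranov, \emph{Stability of bases and frames of
reproducing kernels in model spaces}. Ann. Inst. Fourier 55 (2005),
2399--2422.

\bibitem[DX13]{DX13} F. Dai and Y. Xu, \emph{Approximation theory and harmonic
analysis on spheres and balls}. Springer, 2013.

\bibitem[H85]{H85} G. V. Haines, \emph{Spherical cap harmonic analysis}. J.
Geophys. Res. 90 (1985), 2583--2591.

\bibitem[HT02]{HT02} A. Hassell and T. Tao, \emph{Upper and lower bounds for
normal derivatives of Dirichlet eigenfunctions}. Math. Res. Lett. 9 (2002),
289--305.

\bibitem[KN15]{KN15} G. Kozma and S. Nitzan, \emph{Combining Riesz bases}.
Invent. Math. 199 (2015), 267--285.

\bibitem[KNO23]{KNO23} G. Kozma, S. Nitzan and A. Olevski\u{\i}, \emph{A set
with no Riesz basis of exponentials}. Rev. Mat. Iberoam. 39 (2023),
2007--2016.

\bibitem[MM09]{MM09} B. Matei and Y. Meyer, \emph{A variant of compressed
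sensing}. Rev. Mat. Iberoam. 25 (2009), 669--692.

\bibitem[MNO12]{MNO12} J. Marzo, S. Nitzan and J.-F. Olsen, \emph{Sampling and
interpolation in de Branges spaces with doubling phase}. J. Anal. Math. 117
(2012), 365--395.

\bibitem[MV74]{MV74} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's
inequality}. J. London Math. Soc. (2) 8 (1974), 73--82.

\bibitem[OC26]{OC26} J. Ortega-Cerd\`a, \emph{There are no Riesz bases of
exponentials in balls and triangles}. Preprint (2026), arXiv:2609.18426.

\bibitem[R40]{R40} F. Rellich, \emph{Darstellung der Eigenwerte von
$\Delta u+\lambda u=0$ durch ein Randintegral}. Math. Z. 46 (1940), 635--636.

\bibitem[S95]{S95} K. Seip, \emph{On the connection between exponential bases
and certain related sequences in $L^2(-\pi,\pi)$}. J. Funct. Anal. 130 (1995),
131--160.

\bibitem[SD06]{SD06} F. J. Simons and F. A. Dahlen, \emph{Spherical Slepian
functions and the polar gap in geodesy}. Geophys. J. Int. 166 (2006),
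1039--1061.

\bibitem[SDW06]{SDW06} F. J. Simons, F. A. Dahlen and M. A. Wieczorek,
\emph{Spatiospectral concentration on a sphere}. SIAM Rev. 48 (2006),
504--536.

\bibitem[SO20]{SO20} B. Snowball and S. Olver, \emph{Sparse spectral methods
for partial differential equations on spherical caps}. Preprint (2020),
arXiv:2012.11493.

\bibitem[W26]{W26} Z. Wan, \emph{Sets with no Riesz bases of exponentials}.
Preprint (2026), arXiv:2609.16674.

\end{thebibliography}
\end{document}
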